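# Sharp diffusion asymptotics of every order for waves with space-dependent damping, and the profile at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_{tt}-\Delta u+a(x)u_t=0$ with measurable $a\asymp\langle x\rangle^{-\alpha}$. For $0\le\alpha<1$ we prove a parabolic expansion of every order, in every dimension, with the optimal remainder. For the critical damping $a\sim\mu/|x|$ we determine the $L^2$ asymptotic profile for all $\mu>0$ and all dimensions $n$. Its nature changes at $\mu=n-2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, $n\ge1$. We consider

$$u_{tt}-\Delta u+a(x)u_t=0,\qquad (u,u_t)(0)=(u_0,u_1)\in H^1_0(\Omega)\times L^2(\Omega),\tag{1.1}$$

with real data and Dirichlet boundary condition. The damping is measurable and satisfies

$$c_1\langle x\rangle^{-\alpha}\le a(x)\le c_2\langle x\rangle^{-\alpha},\qquad c_1>0,\quad 0\le\alpha\le1.\tag{1.2}$$

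We write $\|\cdot\|$ for the $L^2$ norm, $\partial=(\partial_t,\nabla)$, and $r$ for the length of the space variable. Put

$$g=au_0+u_1,\quad M=\int g\,dx,\quad \gamma=\frac{n-2\alpha}{2(2-\alpha)},\quad \nu=\frac{n-\alpha}{2-\alpha},\quad \sigma=\frac{2(1-\alpha)}{2-\alpha}.$$

Let $v_0$ solve $a\,\partial_tv_0=\Delta v_0$ with $v_0(0)=u_0+u_1/a$.

### Previous results

**The range $\alpha<1$.** Todorova and Yordanov [TY] proved $\|u(t)\|=O(t^{-\gamma+\varepsilon})$. For $\Omega=\mathbb R^n$, $a=\langle x\rangle^{-\alpha}$ and $C_c^\infty$ data, Wakasugi [W1] proved

$$\|u(t)-v_0(t)\|=o(t^{-\gamma}).\tag{1.3}$$

Sobajima and Wakasugi treated exterior domains and polynomially decaying data [SW1, SW2].

The strongest expansion I know of is [SW3, Theorem 1.1]. It assumes that $a$ is smooth with $|x|^\alpha a\to\mu>0$, that $\Omega$ is $\mathbb R^n$ or a smooth exterior domain, and that the data have many weighted derivatives. It gives

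$$\Big\|u(t)-\sum_{j<N}v_j(t)\Big\|=O\big(t^{-\gamma-(N-\frac12)\sigma+\varepsilon}\big),\qquad\text{provided } N<\frac{n-\alpha}{2\alpha}.\tag{1.4}$$

The terms $v_j$ are defined below. When $N+1$ is also admissible, their estimates give $O(t^{-\gamma-N\sigma+\varepsilon})$. For $\alpha>0$ only finitely many terms are reached. For example, if $n=3$ and $\alpha\ge3/5$, nothing beyond $v_0$ is obtained. Abstract comparison theorems are proved in [RTY2, N, KLT].

**The critical case $\alpha=1$.** For $n\ge3$ and $\mu\langle x\rangle^{-1}\le a\le C\langle x\rangle^{-1}$, Ikehata, Todorova and Yordanov [ITY] proved that the energy is $O(t^{-\mu})$ if $1<\mu<n$, and $O(t^{-n+\varepsilon})$ if $\mu\ge n$. The asymptotic profile is listed as open in [W2].

Hintz's general theory [H] allows smooth scaling-critical first-order terms, and gives pointwise late-time profiles under spectral and nondegeneracy hypotheses. I know of no previous determination of the $L^2$ profile for (1.1) in the critical case.

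### New results

Let $R_0(z)=(za-\Delta)^{-1}$; see Section 3. Let $\mathcal C$ be the boundary of $\{|z|\ge1,\ |\arg z|\le3\pi/4\}$, oriented upwards. Define

$$\hat v_0=R_0g,\qquad \hat v_1=R_0(zu_0-z^2\hat v_0),\qquad \hat v_j=-z^2R_0\hat v_{j-1}\quad(j\ge2),$$

$$v_j(t)=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^{tz}\hat v_j(z)\,dz\qquad(t>0).$$

Then $v_0$ is the heat solution above, and

$$a\,\partial_tv_j-\Delta v_j=-\partial_t^2v_{j-1}\qquad(j\ge1).\tag{1.5}$$

Taking Laplace transforms of the equations in [SW3] shows that these are the profiles used there.

**Theorem A.** *Assume (1.2) with $0\le\alpha<1$. Let $\Omega$ be any open set, and let $\langle x\rangle^m(u_0,\nabla u_0,u_1)\in L^2$ for all $m$.*

*(i) For every integer $N\ge0$,*
$$\Big\|u(t)-\sum_{j<N}v_j(t)\Big\|\le C_N\,t^{-\gamma-N\sigma}\qquad(t\ge1).$$

*(ii) Suppose also that $\Omega=\mathbb R^n$, that $|x|^\alpha a(x)\to\mu$ as $|x|\to\infty$, and that $\alpha>0$ or $\int u_0=0$. There are **nonzero** functions $G_N\in H^1(\mathbb R^n)$, depending only on $n,\alpha,\mu,N$, such that*
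$$\Big\|u(t)-\sum_{j<N}v_j(t)-M\,t^{-\nu-N\sigma}G_N\big(t^{-\frac1{2-\alpha}}\,\cdot\big)\Big\|=o(t^{-\gamma-N\sigma}).$$
*Here $G_0$ is the multiple of $\exp(-\mu r^{2-\alpha}/(2-\alpha)^2)$ with $\int\mu r^{-\alpha}G_0=1$. In particular, if $M\ne0$, the rate in (i) is exact for every $N$.*

Thus (1.3) improves to the sharp bound $O(t^{-\gamma-\sigma})$. Compared with (1.4), there is no restriction on $N$ and no loss in the exponent. Part (i) needs no smoothness of $a$ or $\partial\Omega$, no limit of $|x|^\alpha a$, and no regularity of the data beyond the energy space.

For the critical case, put $p=(\mu-n+1)/2$ and

$$U(t,x)=c_*\,\frac{(t-r)_+^{p}}{\Gamma(p+1)}\,(t+r)^{-\frac{\mu+n-1}2},$$

where

$$c_*=\frac{\Gamma(\frac{\mu+n-1}2)}{2\pi^{(n-1)/2}\,\Gamma(\frac{n-1}2)}\quad(n\ge2),\qquad c_*=\frac{\Gamma(p+1)}{2\mu}\quad(n=1).$$

If $p\le-1$, then for each $x\neq0$ we regard $U(\cdot,x)$ as a distribution, by analytic continuation in $p$. Put $\Lambda_t=1$ if $n\ge2$, and $\Lambda_t=\log t$ if $n=1$.

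**Theorem B.** *Let $\Omega=\mathbb R^n$ and let the data be supported in $\{r\le L\}$. Assume (1.2) with $\alpha=1$, and $a=\mu/r+O(r^{-1-\kappa})$ at infinity, where $\mu>0$ and $0<\kappa<1$.*

*(i) If $\mu>n-2$, then $\|U(t)\|=t^{1-n/2}\|U(1)\|<\infty$ and*
$$\|\Lambda_tu(t)-MU(t)\|=o(t^{1-n/2}).$$
*If $\mu>n$, then also $\|\Lambda_t\,\partial u(t)-M\partial U(t)\|=o(t^{-n/2})$.*

*(ii) If $\mu=n-2$, then $\|U(t)\mathbf 1_{r<t-1}\|\asymp t^{1-n/2}\sqrt{\log t}$ and*
$$\|u(t)-MU(t)\mathbf 1_{r<t-1}\|=o\big(t^{1-n/2}\sqrt{\log t}\big).$$

*(iii) If $\mu<n-2$, there is a finite-energy solution $Z$ of $Z_{tt}=\Delta Z$ with*
$$\|t^{\mu/2}u(t)-\partial_tZ(t)\|\to0 .$$
*If $M\ne0$, then $\lim_{t\to\infty}\|\partial_tZ(t)\|>0$.*

For example, take $a=\langle x\rangle^{-1}$, the endpoint of the family in [W1], and $M\neq0$. Then $\|u(t)\|$ has the following exact order.

| $n=1$ | $n=2$ | $n=3$ | $n\ge4$ |
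|---|---|---|---|
| $\sqrt t/\log t$ | $1$ | $\sqrt{(\log t)/t}$ | $t^{-1/2}$ |

For the dampings in Theorem B, part (i) also removes the $\varepsilon$-loss of [ITY] when $\mu>n$.

**Method and credit.** We first find the asymptotics of time averages of $u$, which needs only resolvent bounds with polynomial losses. Energy estimates then remove the averaging.

Several ingredients are known. Faster decay of time derivatives is used in [RTY1, W1], and comparison of resolvents in [N, KLT]. Lemma 2 uses Morawetz's dilation multiplier, and its conclusion is analogous to Wirth's modified scattering for time-dependent damping [Wi]. The Laplace transform of $U$ is the classical Coulomb Green function. Well-posedness, the energy identity and finite propagation speed are used without comment.

## 2. Energy estimates

Let $b\ge0$ be a bounded measurable function of the space variable. Call $w$ a *solution of order $K$* if, for $0\le i\le K$, the function $w_i=\partial_t^iw$ lies in $C(H_0^1)\cap C^1(L^2)$ and solves the wave equation with damping $b$.

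**Lemma 1.** *Let $w$ be a solution of order $K$ for $t\ge1$. Suppose that $b\ge m/t-c\,t^{-1-\kappa}$ on the support of $w$, where $m,\kappa>0$ and $c\geq0$. Then, for $i\le K$,*
$$\|\partial w_i(t)\|\le C\,t^{-\min(i,m)/2}\sum_{j\le i}\|\partial w_j(1)\|,$$
*where $C$ depends only on $K,m,c,\kappa$.*

*Proof.* Put $e_i=\frac12\|\partial w_i\|^2$, $m_i=\min(i,m)$ and $y_i=t^{m_i}e_i$. The function $y_0$ is nonincreasing.

Let $i\ge1$, $v=w_i$ and $F=\int(vv_t+\frac12bv^2)$. Then $F'=\|v_t\|^2-\|\nabla v\|^2$, so $\|v_t\|^2=e_i+F'/2$. Testing the equation for $w_{i-1}$ with $v$ gives

$$\int bv^2=-\int(vv_t+\nabla w_{i-1}\cdot\nabla v).\tag{2.1}$$

Hence $F=\frac12\int(vv_t-\nabla w_{i-1}\cdot\nabla v)$, and

$$|F|\le(e_{i-1}e_i)^{1/2}\le t^{1/2-m_i}(y_{i-1}y_i)^{1/2}.$$

From $e_i'=-\int bv_t^2$ and the lower bound on $b$,

$$y_i'\le-\tfrac{m_i}2\,t^{m_i-1}F'+2c\,t^{-1-\kappa}y_i .$$

Integrate in time, and integrate the first term by parts. The boundary terms are bounded by $C(y_{i-1}y_i)^{1/2}$, and the new integrand by $Cs^{-3/2}(y_{i-1}y_i)^{1/2}$. Young's inequality gives

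$$y_i(t)\le Cy_i(1)+C\sup y_{i-1}+C\int_1^t(s^{-3/2}+s^{-1-\kappa})\,y_i\,ds .$$

Gronwall's lemma and induction finish the proof. ∎

**Lemma 2.** *Let $\Omega=\mathbb R^n$, $0<\kappa<1$, and*
$$c_1\langle x\rangle^{-1}\le b\le c_2/r,\qquad |b-\mu/r|\le c_3r^{-1-\kappa}.\tag{2.2}$$
*Let $K\ge\mu+1$. Let $w$ be a solution of order $K+1$ for $t\ge1$, supported in $\{r\le t\}$, with $\sum_{i\le K+1}\|\partial w_i(1)\|\le1$. Then*
$$\|\partial w_i(t)\|\le Ct^{-\mu/2}\qquad(K-1\le i\le K+1),\tag{2.3}$$
*and there is a finite-energy free wave $Z$ with*
$$\|t^{\mu/2}\partial w_K(t)-\partial Z(t)\|\le Ct^{-\kappa/2}.\tag{2.4}$$
*The constant $C$ depends only on $n,K,\mu,\kappa,c_1,c_2,c_3$.*

*Proof.* Fix a small $\epsilon\in(0,\frac12)$. For $t\ge1/\epsilon$ we have $tb\ge c_1/(2\epsilon)$ if $r\le\epsilon t$, and $b=\mu/r+O(t^{-1-\kappa})$ if $r\ge\epsilon t$. So Lemma 1 applies with $m=\mu$ and gives (2.3).

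Put $v=w_K$. By (2.3) and (2.1),

$$\|v\|^2+\|\partial v\|^2+\int bv^2\le Ct^{-\mu}.\tag{2.5}$$

*Step 1: concentration near the light cone.* Put

$$\mathcal L=v_t^2-|\nabla v|^2,\qquad D=\int\Big(\frac t2|\partial v|^2+rv_tv_r\Big)\ \ge\ \frac12\int(t-r)|\partial v|^2 .$$

Integration by parts, justified by mollifying $\Box v=-bv_t$ in space, gives

$$D'+\frac\mu tD=-\int\Big(b-\frac\mu t\Big)v_t(tv_t+rv_r)-\frac{n-1+\mu}2\int\mathcal L .$$

We claim that for $r\le t$ and $t\ge1/\epsilon$,

$$\Big(b-\frac\mu t\Big)v_t(tv_t+rv_r)-\frac\mu2\Big(1-\frac rt\Big)\mathcal L\ \ge\ -Ct^{-\kappa}|\partial v|^2.\tag{2.6}$$

If $r\le\epsilon t$, the left side is at least

$$\Big(\frac{c_1}{2\epsilon}-\frac{3\mu}2\Big)v_t^2-(c_2+\mu)|v_t||\nabla v|+\frac\mu4|\nabla v|^2,$$

which is nonnegative for small $\epsilon$. If $r\ge\epsilon t$, we may replace $b$ by $\mu/r$ with an admissible error. Then (2.6) follows from

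$$\tfrac tr v_t^2+v_tv_r\ \ge\ v_t^2+v_tv_r\ \ge\ \tfrac12(v_t^2-v_r^2)\ \ge\ \tfrac12\mathcal L.$$

With $\phi=\frac12(n-1+2\mu-\mu r/t)$ we obtain

$$(t^\mu D)'\le-t^\mu\int\phi\,\mathcal L+Ct^{-\kappa}.$$

On the support of $v$ we have $|\phi|\le C$ and $|\partial\phi|\le C/t$. Testing the equation with $t^\mu\phi v$ and using (2.5) gives

$$t^\mu\int\phi\,\mathcal L=\frac d{dt}\int t^\mu\phi\,\big(vv_t+\tfrac12bv^2\big)+O(t^{-1}),$$

and the integral on the right is bounded. Hence $t^\mu D\le Ct^{1-\kappa}$, and so

$$\int(1-r/t)\,|\partial v|^2\le Ct^{-\mu-\kappa}.\tag{2.7}$$

*Step 2: scattering.* Let $\rho=t^{\mu/2}\chi(r/t)$, where $\chi$ is smooth, $\chi=0$ on $[0,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$. Then

$$\Box(\rho v)=\rho\Big(\frac\mu t-b\Big)v_t+O\big(t^{\mu/2-1}\mathbf 1_{r\le t/2}|\partial v|\big)+O\big(t^{\mu/2-2}|v|\big).$$

For $t/4\le r\le t$ we have $|\mu/t-b|\le Ct^{-1}(1-r/t)+Ct^{-1-\kappa}$. By (2.5) and (2.7),

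$$\|\Box(\rho v)\|\le Ct^{-1-\kappa/2},\qquad \|\partial(\rho v)-t^{\mu/2}\partial v\|\le Ct^{-\kappa/2}.$$

The source is integrable in time, so Duhamel's formula gives (2.4). ∎

**Averaging kernels.** For a function $\chi$ of time, write $\chi_h=h^{-1}\chi(\cdot/h)$. The symbol $*$ denotes convolution in time.

Given $K$, fix $\varphi\in C_c^\infty(0,\frac12)$ with $\int\varphi=1$ and $\int s^i\varphi\,ds=0$ for $1\le i\le K$. The vanishing moments give

$$\delta-\varphi=\psi^{(K+1)},\qquad \eta:=\varphi-\varphi_2=\beta^{(K+1)}.\tag{2.8}$$

Here $\beta\in C_c^\infty(0,1)$, the function $\psi$ is supported in $[0,\frac12]$, and $\psi^{(i)}$ is a finite measure for $i\le K+1$.

## 3. Rescaled resolvents

For $T\ge1$ put

$$\ell=T^{1/(2-\alpha)},\qquad a_T(y)=\ell^\alpha a(\ell y),\qquad f_{(T)}(y)=\ell^nf(\ell y).$$

Then $c_1\langle y\rangle^{-\alpha}\le a_T\le c_2|y|^{-\alpha}$. When $\Omega=\mathbb R^n$, $\alpha<n$ and $|x|^\alpha a\to\mu$, we also allow $T=\infty$, with $a_\infty=\mu|y|^{-\alpha}$.

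On $\Omega_T=\ell^{-1}\Omega$ consider the Dirichlet operator

$$H_T(\zeta)=\theta\zeta^2+\zeta a_T-\Delta$$

in two cases:

- **(P)** $\theta=0$, $|\zeta|\ge1$, $|\arg\zeta|\le3\pi/4$;
- **(W)** $\theta=1$, $\operatorname{Re}\zeta\ge1$.

Let $\mathfrak h$ be its sesquilinear form, and put $\|f\|_T^2=\|\nabla f\|^2+\int(a_T+\theta)|f|^2$. Take $\omega=e^{-\mathrm i\arg\zeta/2}$ in case (P) and $\omega=\bar\zeta/|\zeta|$ in case (W). Then

$$\operatorname{Re}\,\omega\,\mathfrak h(f,f)\ge(3|\zeta|)^{-1}\|f\|_T^2.\tag{3.1}$$

The Lax–Milgram lemma, on the completion of $C_c^\infty(\Omega_T)$ in $\|\cdot\|_T$, defines $Q_T(\zeta)=H_T(\zeta)^{-1}$.

Let $\mathcal H^1$, $\mathcal H^{-1}$ and $X_\lambda$ $(0\le\lambda\le1)$ be the spaces of $f$ such that, for every $m\geq 0$, $\langle y\rangle^mf$ lies in $H_0^1$, $H^{-1}$ and $L^{1/\lambda}$ respectively. Denote the corresponding norms by $|f|_m$. Note that $X_\lambda\subset X_{\lambda'}$ for $\lambda\le\lambda'$.

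Call a family of maps $A$ between such spaces *tame* if for each $m$ there are $m'$ and $C$, independent of $T$ and $\zeta$, with
$$|Af|_m\le C|\zeta|^C|f|_{m'}.$$
Compositions of tame families are tame.

**Lemma 3.** *The family $Q_T:\mathcal H^{-1}\to\mathcal H^1$ is tame.*

*Proof.* Let $\rho=(A^2+|y|^2)^{m/2}$ with a constant $A\ge1$. Then
$$|\nabla\rho/\rho|^2\le \frac{m^2}{A\langle y\rangle}\le C_mA^{-1}a_T.$$
Hence
$$|\mathfrak h(\rho^{-1}f,\rho\phi)-\mathfrak h(f,\phi)|\le C_mA^{-1/2}\|f\|_T\|\phi\|_T .$$

Take $A=C'_m|\zeta|^2$ with $C_m'$ large. The conjugated form then satisfies (3.1) with half the constant. By Lax–Milgram and uniqueness, $\|\rho Q_Tf\|_T\le6|\zeta|\,\|\rho f\|_T^*$, where $\|\cdot\|_T^*$ is the dual norm. The lemma follows from $\|\langle y\rangle^{-1}\phi\|_{H^1}\le C\|\phi\|_T$ and its dual inequality. ∎

By the resolvent identity, $Q_T$ is holomorphic between these spaces, and $\partial_\zeta Q_T=-Q_T(2\theta\zeta+a_T)Q_T$.

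**Lemma 4.** *Let $\alpha<n$, and let $\langle x\rangle^mf\in L^2$ for all $m$. Fix $q$ with $\max(1,n/2)<q<n/\alpha$, and put $\lambda_0=1-1/q$. For integers $i\ge0$ and $j\ge1$, put $F_T=\zeta^iQ_T^jf_{(T)}$.*

*(a) For every sufficiently large $k$, $\ \|\partial_\zeta^kF_T\|_{H^1}\le C|\zeta|^C$ uniformly in $T$.*

*(b) Suppose $\Omega=\mathbb R^n$ and $|x|^\alpha a\to\mu$. There are unique $\Phi_j(\zeta)\in X_{\lambda_0}$ with $H_\infty\Phi_1=\delta$ and $H_\infty\Phi_{j+1}=\Phi_j$. They are holomorphic and polynomially bounded in $\zeta$. For large $k$,*
$$\partial_\zeta^kF_T\to\Big(\int f\Big)\,\partial_\zeta^k(\zeta^i\Phi_j)\quad\text{in }H^1\text{ as }T\to\infty .$$

*Proof.* Call $V=P_1(\zeta)+P_2(\zeta)a_T$, with polynomials $P_1,P_2$, a *potential*. The functions $a_T$ are bounded in $L^q+L^\infty$, and $H^1\subset L^{2q'}$. By Hölder's inequality, the following maps are tame:

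$$V:X_\lambda\to X_{\lambda+1/q}\ \ (\lambda\le\lambda_0),\qquad V:X_0\to\mathcal H^{-1},\qquad V:\mathcal H^1\to\mathcal H^{-1}.$$

Let $S=(1-\Delta)^{-1}$ be the Dirichlet resolvent on $\Omega_T$. As in Lemma 3, it is tame from $\mathcal H^{-1}$ to $\mathcal H^1$. By the maximum principle, $S$ is dominated by spatial convolution with the Bessel kernel $\mathcal B$, and $\mathcal B\in X_\lambda$ whenever $1-\lambda<2/n$. By Young's inequality, $S:X_\lambda\to X_{\lambda'}$ is tame if $\lambda-\lambda'<2/n$.

Choose $0<d<2/n-1/q$ and an integer $J\ge1/d$. The maps

$$S:X_1\to X_{\lambda_0},\qquad SV:X_\lambda\to X_{\max(\lambda-d,0)}\quad(\lambda\le\lambda_0)$$

are tame. So a block $SV_1S\cdots V_JS$ maps $X_1$ tamely into $X_0$. Each further factor $SV$ or $Q_TV$ maps both $X_0$ and $\mathcal H^1$ tamely into $\mathcal H^1\subset X_{\lambda_0}$.

Now $\partial_\zeta^kF_T$ is a finite sum, with polynomial coefficients, of products
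$$Q_TV_1Q_T\cdots V_lQ_Tf_{(T)},\qquad l\ge k-i.$$
Put $B=1-\theta\zeta^2-\zeta a_T$, so that $Q_T=S+Q_TBS$. Substitute this for the rightmost $Q_T$ repeatedly, until each product either contains no $Q_T$ or ends in a block as above. Each substitution lengthens the final string of factors $S$, so the process terminates. The total number of factors never decreases.

The family $f_{(T)}$ is bounded in $X_1$. Hence all products are polynomially bounded in $X_{\lambda_0}$. If $k\ge i+J+1$, they are polynomially bounded in $\mathcal H^1$. This proves (a).

For (b), we have:

- $Sf_{(T)}=\int\mathcal B(\cdot-x/\ell)f(x)\,dx\to(\int f)\,\mathcal B$ in $X_{\lambda_0}$, by continuity of translations;
- $a_T\to a_\infty$ in $L^q+L^\infty$;
- $Q_T-Q_\infty=\zeta Q_T(a_\infty-a_T)Q_\infty$ on $\mathcal H^{-1}$.

So every factor in each product converges. Therefore $\partial_\zeta^kF_T$ converges locally uniformly in $\zeta$, in $X_{\lambda_0}$ for all $k$ and in $\mathcal H^1$ for large $k$.

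Passing to the limit in $H_TQ_T^jf_{(T)}=Q_T^{j-1}f_{(T)}$ gives the stated equations, with source $(\int f)\delta$. For uniqueness, let $\Phi\in X_{\lambda_0}$ satisfy $H_\infty\Phi=0$. Then $\Phi=(SB)^{J+1}\Phi\in\mathcal H^1$, and (3.1) gives $\Phi=0$. ∎

## 4. Proof of Theorem A

**Step 1: the parabolic terms.** We use case (P). Scaling gives

$$\hat v_j(\zeta/T)(\ell y)=\ell^{2-n}T^{-j\sigma}F_{j,T}(\zeta)(y),\tag{4.1}$$

where

$$F_{j,T}=(-\zeta^2)^jQ_T^{j+1}g_{(T)}+T^{\sigma-1}\zeta(-\zeta^2)^{j-1}Q_T^j(u_0)_{(T)} .$$

The last term is absent for $j=0$. Note that $\sigma\le1$, with equality only when $\alpha=0$.

In the definition of $v_j(T)$, move the contour to $T^{-1}\mathcal C$ and integrate by parts $k$ times:

$$T^{\nu+j\sigma+i}\,(\partial_t^iv_j)(T,\ell\,\cdot)=\frac{(-1)^k}{2\pi\mathrm i}\int_{\mathcal C}e^\zeta\,\partial_\zeta^k(\zeta^iF_{j,T})\,d\zeta .$$

Since $T^{-\nu}\ell^{n/2}=T^{-\gamma}$, Lemma 4(a) gives

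$$\|\partial_t^iv_j(t)\|\le Ct^{-\gamma-j\sigma-i}\qquad(t\ge1).\tag{4.2}$$

Under the hypotheses of (ii), Lemma 4(b) and dominated convergence give

$$T^{\nu+j\sigma}v_j(T,\ell\,\cdot)\to MG_j\ \text{ in }H^1,\qquad G_j:=\frac1{2\pi\mathrm i}\int_{\mathcal C}e^\zeta(-\zeta^2)^j\Phi_{j+1}\,d\zeta.\tag{4.3}$$

**Step 2: averaging costs little.** Let $t$ be large and $h=\sqrt t$. We claim that

$$\|u(t)-\varphi_h*u(t)\|+\|v_j(t)-\varphi_h*v_j(t)\|\le Ct^{1/2-K/4}.\tag{4.4}$$

For $v_j$, Taylor's formula and (4.2) give the bound $Ch^{K+1}t^{-\gamma-K-1}$. This suffices because $\gamma>-\frac12$.

For $u$, use a smooth cutoff to split the data into a part supported in $\{r\le h\}$ and a tail. The tail has $H^1\times L^2$ norm $O(h^{-m})$ for every $m$, so its solution is $O(th^{-m})$ in $L^2$ on $[0,t]$.

Let $\tilde u$ be the solution with the truncated data, and put $w=h^{K+1}\psi_h*\tilde u$. For times $s\ge h$, this is a solution of order $K+1$, with

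$$w_{K+1}=\tilde u-\varphi_h*\tilde u,\qquad \|\partial w_i(h)\|\le Ch^{K+1-i}.$$

It is supported in $\{r\le2s\}$. There $a\ge K/s$ once $h$ is large, because $\alpha<1$. Lemma 1, applied to $w(h\,\cdot,h\,\cdot)$ with $m=K$ and $c=0$, gives
$$\|w_{K+1}(t)\|\le\|\partial w_K(t)\|\le Ch\,(h/t)^{K/2}.$$
This proves (4.4).

**Step 3: the averaged remainder.** Let $N\ge2$ and $\mathcal R_N=u-\sum_{j<N}v_j$. Put $R(z)=(z^2+za-\Delta)^{-1}$. Multiplying its quadratic form by $\bar z$ and taking real parts gives

$$\|R(z)\|_{L^2\to L^2}\le(|z|\operatorname{Re}z)^{-1}\qquad(\operatorname{Re}z>0).$$

The Laplace transform of $u$ is $\hat u=R(z)(g+zu_0)$. The recursion for $\hat v_j$ gives

$$\hat{\mathcal R}_N:=\hat u-\sum_{j<N}\hat v_j=-z^2R(z)\hat v_{N-1}.$$

Moreover,

$$\varphi_h*\mathcal R_N(t)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=1/t}e^{tz}\hat\varphi(hz)\,\hat{\mathcal R}_N(z)\,dz.\tag{4.5}$$

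For the term $u$ this is Laplace inversion. For $v_j$ it follows by moving $\mathcal C$ to the vertical line. This is allowed because $e^{tz}\hat\varphi(hz)=\int e^{(t-s)z}\varphi_h(s)\,ds$ decays faster than any power of $|z|$ in each left half-plane.

Apply (4.1) and Lemma 3 with $T=\max(1,1/|z|)$. Since $\|\langle y\rangle^mf_{(T)}\|\le C_m\ell^{n/2}$ for $f=g,u_0$, we get
$$\|\hat v_j(z)\|\le C|z|^{j\sigma-2}(1+|z|)^C.$$
So on the line $\operatorname{Re}z=1/t$,
$$\|\hat{\mathcal R}_N(z)\|\le Ct^2|z|^{(N-1)\sigma}(1+|z|)^C.$$
Also $|\hat\varphi(hz)|\le C_m(1+h|z|)^{-m}$ for every $m$. Thus (4.5) is $O(t^2h^{-(N-1)\sigma})$. Together with (4.4), this gives

$$\|\mathcal R_N(t)\|\le C\big(t^{1/2-K/4}+t^{2-(N-1)\sigma/2}\big).\tag{4.6}$$

Now fix any $N\ge0$. Apply (4.6) with a large $K$ and a much larger index $N'$. Estimate the terms $v_j$ with $N<j<N'$ by (4.2). The result is

$$\|\mathcal R_N(t)-v_N(t)\|=O(t^{-\gamma-(N+1)\sigma}).$$

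By (4.2) and (4.3), this proves (i) and the asymptotic formula in (ii).

**Step 4: the profiles are nonzero.** Let
$$\mathcal G(t,y)=c\,t^{-\nu}\exp\Big(-\frac{\mu r^{2-\alpha}}{(2-\alpha)^2t}\Big),\qquad \int a_\infty\mathcal G\,dy=1 .$$
Direct computation gives $a_\infty\mathcal G_t=\Delta\mathcal G$, and $a_\infty\mathcal G(t)\to\delta$ as $t\to0$.

The norm $\|\mathcal G(t)\|_{L^{q'}}=Ct^{-(n/q-\alpha)/(2-\alpha)}$ is integrable at $0$, since $n/q<2$. So for $\operatorname{Re}\zeta\ge1$ the Laplace transform of $\mathcal G$ lies in $X_{\lambda_0}$ and solves $H_\infty\Phi=\delta$. It therefore equals $\Phi_1$. Inversion as in (4.5) gives $G_0=\mathcal G(1)\ne0$.

Put $\mathcal G_j(s,y)=s^{-\nu-j\sigma}G_j(s^{-1/(2-\alpha)}y)$. Take data with $u_0=0$ and $M=1$, rescale (1.5), and pass to the limit by (4.3). This gives, in distributions on $\{s>0\}$,

$$a_\infty\partial_s\mathcal G_j-\Delta\mathcal G_j=-\partial_s^2\mathcal G_{j-1}.$$

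If $G_j=0$ for some $j\ge1$, then $\mathcal G_{j-1}$ is affine in $s$. By scaling, $\|\nabla\mathcal G_{j-1}(s)\|\to0$ as $s\to\infty$. Hence $G_{j-1}=0$. Repeating this gives $G_0=0$, a contradiction. ∎

**Remark.** For $j=0$, Steps 1 and 4 also apply when $\alpha=1$ and $n\ge2$. In the setting of Theorem B with $M\ne0$, they give
$$\|u(t)-v_0(t)\|\ge\|v_0(t)\|_{L^2(r>t+L)}\ge c\,t^{-\gamma}$$
for large $t$. So for $n\geq 2$, (1.3) is false at $\alpha=1$, however large $\mu$ is.

## 5. Proof of Theorem B

Now $\ell=T$, and the dampings $a_T$ satisfy (2.2) uniformly in $T$. For $T\ge2$ put

$$u^T(s,y)=\Lambda_TT^{n-1}u(Ts,Ty).$$

This solves the wave equation with damping $a_T$. With $Q_T$ as in case (W), its Laplace transform is

$$\widehat{u^T}=\Lambda_TQ_T(\zeta)\tilde g_T,\qquad \tilde g_T=g_{(T)}+\zeta T^{-1}(u_0)_{(T)}.$$

### 5.1. Convergence of time averages

**Lemma 5.** *For every $\chi\in C_c^\infty(0,1)$, we have $\chi*u^T(s)\to M\,\chi*U(s)$ in $H^1$ as $T\to\infty$, locally uniformly in $s\ge1$. The same holds for all $s$-derivatives.*

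*Proof.* We use Tricomi's function, given for $\operatorname{Re}A>0$ and $\operatorname{Re}z>0$ by

$$\Psi(A,B;z)=\frac1{\Gamma(A)}\int_0^\infty e^{-z\tau}\tau^{A-1}(1+\tau)^{B-A-1}d\tau .$$

The following facts are in [DLMF, §§13.2, 13.4]. The function $\Psi$ is entire in $A$, solves $z\Psi''+(B-z)\Psi'=A\Psi$, and behaves like $z^{-A}$ at infinity. As $z\to0$, it tends to $\Gamma(1-B)/\Gamma(A-B+1)$ if $B<1$, and it equals $-\log z/\Gamma(A)+O(1)$ if $B=1$.

The substitution $t=r(1+2\tau)$ and analytic continuation in $p$ give

$$\hat U(\zeta,y)=c_*(2r)^{2-n}e^{-\zeta r}\,\Psi(p+1,3-n;2\zeta r).$$

Since $2p+n-1=\mu$, the equation for $\Psi$ gives

$$\Delta\hat U=(\zeta^2+\mu\zeta/r)\,\hat U\qquad(r>0).\tag{5.1}$$

*The case $n\ge2$.* As $r\to0$, the choice of $c_*$ and the duplication formula give

$$\hat U\sim\frac{\Gamma(n/2-1)}{4\pi^{n/2}}\,r^{2-n}\quad(n\ge3),\qquad \hat U\sim-\frac{\log r}{2\pi}\quad(n=2).$$

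These are the fundamental solutions of $-\Delta$. The right side of (5.1) is locally integrable, so $r^{n-1}\partial_r\hat U$ has a limit at $0$. By the asymptotics, this limit is $-1/|\mathbb S^{n-1}|$. Hence $H_\infty\hat U=\delta$.

Also $\hat U\in X_{\lambda_0}$, so $\hat U=\Phi_1$. By Lemma 4, for large $k$ and on $\operatorname{Re}\zeta=1$,

$$\partial_\zeta^k\widehat{u^T}\to M\partial_\zeta^k\hat U\ \text{ in }H^1,\qquad \|\partial_\zeta^k\widehat{u^T}\|_{H^1}\le C|\zeta|^C.\tag{5.2}$$

*The case $n=1$.* We prove (5.2) with $k=0$. Here $\hat U(\zeta,0)=1/(2\mu\zeta)$ and $|\hat U|\le Ce^{-r}$. By (5.1), $|\partial_r\hat U|\le C|\zeta|^2(1+|\log r|)e^{-r}$. In particular $\|\hat U\|_{H^1}\le C|\zeta|^2$. Put

$$\Xi=H_T(\widehat{u^T}-M\hat U)=(\log T)\,\tilde g_T-MH_T\hat U .$$

Fix $\chi_0\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. Write $\phi\in H^1$ as $\phi=\phi(0)\chi_0+\phi_0$, so that $|\phi_0|\le Cr^{1/2}\|\phi\|_T$.

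By (5.1), $\langle H_T\hat U,\phi_0\rangle=\zeta\int(a_T-\mu/r)\hat U\phi_0$. Therefore

$$|\langle\Xi,\phi_0\rangle|\le C|\zeta|\Big(\frac{\log T}{\sqrt T}+\int|a_T-\mu/r|\,r^{1/2}e^{-r}dy\Big)\|\phi\|_T=o(1)\,|\zeta|\,\|\phi\|_T .$$

Next, $\int a_T\chi_0=2\mu\log T+O(1)$ and $|\hat U(\zeta,y)-\hat U(\zeta,0)|\le C|\zeta|^2r^{1/2}$. Hence

$$\langle\Xi,\chi_0\rangle=M\log T-M\zeta\,\hat U(\zeta,0)\int a_T\chi_0+O(|\zeta|^3)=O(|\zeta|^3).$$

Integrating $|\phi(0)|^2\le2|\phi(y)|^2+2r\|\phi'\|^2$ against $a_T$ over $\{r<1\}$ gives $|\phi(0)|^2\log T\le C\|\phi\|_T^2$. Thus $\|\Xi\|_T^*=o(1)|\zeta|^3$, and (3.1) gives (5.2).

*Conclusion.* The Laplace transform of $\tau^ku^T(\tau)$ is $(-\partial_\zeta)^k\widehat{u^T}$. Pair this function with $\tau^{-k}\chi(s-\tau)\in C_c^\infty(0,\infty)$, and use Parseval's formula on $\operatorname{Re}\zeta=1$. The claim follows from (5.2) by dominated convergence. For $s$-derivatives, replace $\chi$ by its derivatives. ∎

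### 5.2. Dyadic decomposition in time

Fix $K\ge\mu+1$ and the kernels of (2.8). Fix a large $T_0$, and let $T,T',T_1$ range over $\{2^iT_0:i\ge0\}$. For $t\ge T_1$,

$$u=u^\flat+\sum_{T<T_1}\eta_T*u+\varphi_{T_1}*u,\qquad u^\flat=u-\varphi_{T_0}*u.\tag{5.3}$$

For any kernel $\chi$,

$$(\chi_T*u)(t,x)=\Lambda_T^{-1}T^{1-n}(\chi*u^T)(t/T,x/T).$$

Since $U$ is homogeneous of degree $1-n$, we also have $(\chi_T*U)(t,x)=T^{1-n}(\chi*U)(t/T,x/T)$.

Put $w^T=\beta*u^T$, so that $w^T_{K+1}=\eta*u^T$. If $L/T_0\le\min\operatorname{supp}\beta$, then $w^T$ is supported in $\{r\le s\}$. By Lemma 5, the energies of its time derivatives at $s=1$ are bounded uniformly in $T$. Lemma 2 therefore gives free waves $Z^T$ of uniformly bounded energy with

$$\|s^{\mu/2}\partial w_K^T(s)-\partial Z^T(s)\|\le Cs^{-\kappa/2}\qquad(s\ge1).\tag{5.4}$$

For $k=0,1$ and $t\ge T$, (2.3) gives

$$\|\partial^k(\eta_T*u)(t)\|\le C\Lambda_T^{-1}T^{\omega_k}t^{-\mu/2},\qquad \omega_k=\frac{\mu+2-n}2-k.\tag{5.5}$$

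Also $u^\flat=\partial_t^{K+1}(T_0^{K+1}\psi_{T_0}*u)$. Lemma 2 applies to the function in parentheses after a time translation by $L$ and a dilation by $T_0+L$. So there is a finite-energy free wave $Z^\flat$ with

$$\|u^\flat(t)\|+\|\partial u^\flat(t)\|=O(t^{-\mu/2}),\qquad \|t^{\mu/2}u^\flat(t)-\partial_tZ^\flat(t)\|\to0.\tag{5.6}$$

### 5.3. Proof of (i)

Let $k\in\{0,1\}$ with $\omega_k>0$. This means $p-k>-\frac12$, so $\partial^kU\in C((0,\infty);L^2)$.

Fix $s_*\ge1$. For large $t$ choose $T_1$ with $s_*\le t/T_1<2s_*$. Then $\Lambda_t/\Lambda_{T_1}\to1$. Summing (5.5) and using (5.6) gives

$$\limsup_{t\to\infty}\ \Lambda_t\,t^{n/2-1+k}\,\|\partial^k(u-\varphi_{T_1}*u)(t)\|\le Cs_*^{-\omega_k}.$$

Lemma 5 gives

$$t^{n/2-1+k}\,\|\Lambda_t\,\partial^k(\varphi_{T_1}*u)(t)-M\partial^k(\varphi_{T_1}*U)(t)\|\to0 .$$

By homogeneity,

$$t^{n/2-1+k}\,\|\partial^k(\varphi_{T_1}*U-U)(t)\|\le\sup_{0<h\le1/s_*}\|(\varphi_h*\partial^kU-\partial^kU)(1)\|.$$

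The right side tends to $0$ as $s_*\to\infty$, by continuity. Letting $t\to\infty$ and then $s_*\to\infty$ proves (i).

### 5.4. Proof of (ii)

Here $n\ge3$, $\omega_0=0$ and $p=-\frac12$. We first show that

$$\epsilon_T:=\sup_{s\ge1}s^{\mu/2}\|\eta*(u^T-MU)(s)\|\to0\qquad(T\to\infty).\tag{5.7}$$

The energy of $Z^T-Z^{T'}$ is conserved. So (5.4) gives, for $s\ge s_*$,

$$s^{\mu/2}\|\partial(w_K^T-w_K^{T'})(s)\|\le Cs_*^{-\kappa/2}+s_*^{\mu/2}\|\partial(w_K^T-w_K^{T'})(s_*)\|.$$

Together with Lemma 5 on $[1,s_*]$, this shows that $s^{\mu/2}\partial w_K^T$ is Cauchy in $L^\infty([1,\infty);L^2)$. Lemma 5 identifies the limit, and (5.7) follows.

Next, $\eta*u^T=\Delta w^T_{K-1}-a_Tw^T_K$. Hardy's inequality gives $\|a_Tf\|_{\dot H^{-1}}\le C\|f\|$. So by (2.3), $s^{\mu/2}\eta*u^T(s)$ is bounded in $\dot H^1\cap\dot H^{-1}$, uniformly in $s$ and $T$. The same bound passes to the limit $s^{\mu/2}M\,\eta*U(s)$.

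Choose $T_1\le t<2T_1$, and put $d_T=t^{\mu/2}\eta_T*(u-MU)(t)$ for $T<T_1$. By scaling,

$$\|d_T\|\le\epsilon_T,\qquad \|d_T\|_{\dot H^{\pm1}}\le CT^{\mp1}.$$

For $T\le T'$ it follows that
$$|\langle d_T,d_{T'}\rangle|\le C\min(\epsilon_T,T/T')\le C(\epsilon_T\,T/T')^{1/2}.$$
Hence

$$\Big\|\sum_{T<T_1}d_T\Big\|^2\le C\sum_{T<T_1}\epsilon_T^{1/2}=o(\log t).$$

By (5.3),

$$u-M\varphi_{T_0}*U=u^\flat+t^{-\mu/2}\sum_{T<T_1}d_T+\varphi_{T_1}*(u-MU).$$

The first and last terms are $O(t^{-\mu/2})$, by (5.6) and Lemma 5. So the left side is $o(t^{-\mu/2}\sqrt{\log t})$ in $L^2$.

Finally, $U$ is a positive multiple of $(t-r)_+^{-1/2}(t+r)^{3/2-n}$. Use the mean value theorem where $t-r\ge2T_0$, and a direct bound elsewhere. For large $t$ this gives

$$|\varphi_{T_0}*U-U\mathbf 1_{r<t-1}|\le Ct^{3/2-n}(1+t-r)^{-3/2}\,\mathbf 1_{r\le t}.$$

The right side has $L^2$ norm $O(t^{1-n/2})$. Also

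$$\int_0^{t-1}(t-r)^{-1}(t+r)^{3-2n}r^{n-1}dr\asymp t^{2-n}\log t .$$

This proves (ii).

### 5.5. Proof of (iii)

Here $\omega_0<0$. The free waves $Z_T(t,x)=T^{\mu/2+2-n}Z^T(t/T,x/T)$ satisfy $\|\partial Z_T\|\le CT^{\omega_0}$. So $Z=Z^\flat+\sum_TZ_T$ converges in the energy norm.

For each fixed $T$, (5.4) gives $\|t^{\mu/2}\eta_T*u-\partial_tZ_T\|\to0$. By (5.5), this norm is at most $CT^{\omega_0}$ for $t\ge T$.

Choose $T_1\le t<2T_1$. Lemma 5 gives $t^{\mu/2}\|\varphi_{T_1}*u(t)\|=O(t^{\omega_0})$. Using (5.6) and dominated convergence in (5.3), we obtain

$$\|t^{\mu/2}u(t)-\partial_tZ(t)\|\to0 .$$

By Plancherel's theorem and the Riemann–Lebesgue lemma, every finite-energy free wave $Y$ satisfies $\|\partial_tY(t)\|^2\to\frac12\|\partial Y\|^2$. It remains to show that $\partial Z=0$ forces $M=0$.

Suppose $\partial Z=0$. Then $\|u(t)\|=o(t^{-\mu/2})$, so $\|\eta*u^T(s)\|=o(s^{-\mu/2})$ for each $T$. By (5.4) and the fact just stated, $\partial Z^T=0$ for each $T$. Letting $T\to\infty$ in (5.4) now gives

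$$|M|\,\|\eta*U(s)\|\le Cs^{-(\mu+\kappa)/2}.\tag{5.8}$$

On the other hand, the formula for $U$ shows that as $s\to\infty$,

$$(2s)^{\frac{\mu+n-1}2}\,(\eta*U)(s,y)\big|_{r=s-\tau}\ \longrightarrow\ c_*\Big(\eta*\frac{(\cdot)_+^p}{\Gamma(p+1)}\Big)(\tau),$$

locally uniformly in $\tau$. The limit has Laplace transform $c_*\hat\eta(z)z^{-p-1}$, so it is not identically zero.

Integrating over a shell of fixed width gives $\|\eta*U(s)\|\ge c\,s^{-\mu/2}$ for large $s$. With (5.8), this forces $M=0$. ∎
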